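# Stable Fell bundles over arbitrary topological groups, and when the twist can be removed

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Exel [E1, Theorem 7.3] proved that a second countable Fell bundle over a locally compact group, with stable unit fibre, is the semidirect product bundle of a continuous twisted partial action. Call a Fell bundle **untwisted** if it is isomorphic to the semidirect product bundle of a continuous partial action with trivial cocycle.

**Previous results.** The best results I know are the following.

- For saturated bundles over second countable locally compact groups, the Packer–Raeburn trick [PR] removes the twist. See [BMZ, IKSW] for versions up to Morita equivalence that include groupoids.
- Over countable discrete groups, every bundle with separable stable unit fibre is untwisted (Sehnem; see [E2, Theorem 27.11]).
- Over locally compact groups, every Fell bundle is strongly Morita equivalent to an untwisted one (Abadie–Buss–Ferraro [ABF]).
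- Buss–Holkar–Meyer [BHM, Theorem 3.34] extend Exel's regularity criterion for twisted partial actions to locally compact groupoids.

All of these assume local compactness.

**New results.** The first theorem removes every hypothesis on the group.

**Theorem A.** *Let $G$ be any Hausdorff topological group, and let $\mathcal B$ be a Fell bundle over $G$ whose unit fibre $A$ is separable and stable. Then $\mathcal B$ is isomorphic to the semidirect product bundle of a continuous twisted partial action of $G$ on $A$.*

The group need not be locally compact, metrizable or paracompact. The existence of continuous sections is not assumed.

Say that $G$ has the **untwisting property** if every Fell bundle over $G$ with separable stable unit fibre is untwisted.

**Theorem B.** *Every σ-compact locally compact group has the untwisting property.*

So under Exel's second countability and stability hypotheses, the cocycle can always be taken trivial. This upgrades the equivalence of [ABF] to an isomorphism, using the same $L^2$-module. Neither stability nor σ-compactness can be dropped (Examples 5.2).

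The third theorem shows how far untwisting extends beyond locally compact groups. Consider the following condition, where $U,V,W$ range over identity neighbourhoods:

> **(∗)** For every $U$ there is $V$ such that, for every $W$, there is a finite set $F\subseteq U$ with $V\subseteq FWF$.

This is a localized form of a covering condition of Solecki, studied by Malicki [Ma] and Rosendal [R].

**Theorem C.** *Let $G$ be a Polish group.*

1. *If $G$ has the untwisting property, then $G$ satisfies (∗).*
2. *If $G$ has a compatible complete left-invariant metric (for example, if $G$ is abelian), then $G$ has the untwisting property if and only if it is locally compact.*
3. *If $G$ is non-archimedean, meaning that open subgroups form a base at $e$, then $G$ has the untwisting property if and only if it satisfies (∗). Some such groups satisfy (∗) without being locally compact.*

I do not know whether (∗) is sufficient for every Polish group.

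## 2. Preliminaries

A Fell bundle $\pi:\mathcal B\to G$ is a Banach bundle in the sense of [FD, II.13.4], with continuous multiplication and involution satisfying [E1, Definition 2.2]. Products of subspaces denote closed linear spans. Put $A=B_e$ and $D_t=B_tB_t^*$. Then $B_t=D_tB_t=B_tD_{t^{-1}}$, and by [E1, Lemma 7.2],
$$B_rD_sB_r^*=D_r\cap D_{rs}.\tag{2.1}$$

Throughout, $A$ is separable. Then each $B_t$ is separable: choose a countable $S\subseteq B_t$ with $SS^*=D_t$, and note that $B_t=D_tB_t\subseteq SA$.

Exel's definitions make sense for any topological group. A twisted partial action $(D_t,\theta_t,w(r,s))$, as in [E1, Definition 2.1], is *continuous* if:

- $\mathcal D=\{(a,t):a\in D_t\}\subseteq A\times G$ is a Banach bundle;
- $(a,t)\mapsto\theta_t(a)$ is continuous on $\mathcal D^{-1}=\{(a,t):a\in D_{t^{-1}}\}$;
- left and right multiplication by $w$ are continuous on $\{(a,r,s):a\in D_r\cap D_{rs}\}$.

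Its semidirect product bundle is $\mathcal D$, with
$$(a\delta_r)(b\delta_s)=\theta_r(\theta_r^{-1}(a)b)w(r,s)\delta_{rs},\qquad (a\delta_t)^*=\theta_t^{-1}(a^*)w(t^{-1},t)^*\delta_{t^{-1}}.$$

A family of sections is *total* if its values span a dense subspace of every fibre. We use four standard facts. The first three hold over any Hausdorff base.

**(F1)** [FD, II.13.12] Let $\pi(b_i)\to\pi(b)$. Suppose that for each $\varepsilon>0$ there is a net $c_i\to c$ with $\pi(c_i)=\pi(b_i)$, $\|b-c\|<\varepsilon$, and eventually $\|b_i-c_i\|<\varepsilon$. Then $b_i\to b$.

**(F2)** A fibrewise linear isometric bijection of Banach bundles is a homeomorphism if it takes some total family of continuous sections to continuous sections. This follows from (F1).

**(F3)** [E1, 3.2 and 3.3] A family of closed subspaces of a Banach space that has a total family of continuous sections is a Banach bundle in the relative topology.

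**(F4)** [MP, Theorem 1.9; cf. BGR] If $E$ is a full separable Hilbert module over a separable C\*-algebra $C$, then the countable direct sums $E^\infty$ and $C^\infty$ are isomorphic.

If $A$ is stable, there are isometries $S_i\in M(A)$ with $\sum S_iS_i^*=1$ strictly. Using $(\xi_i)\mapsto\sum S_i\xi_i$, we get
$$E^\infty\cong E\quad\text{whenever $A$ acts nondegenerately on the left of the Hilbert module $E$.}\tag{2.2}$$

## 3. Continuous sections

**Theorem 3.1.** *A Fell bundle with separable unit fibre, over any Hausdorff topological group, has a countable total family $\Gamma$ of bounded continuous sections.*

The successive approximation below follows Michael's selection theorem and the Douady–dal Soglio-Hérault theorem [FD, Appendix C]. The new point is that multiplication lets a single pseudometric control the whole construction.

Fix an approximate unit $(a_n)$ of positive contractions in $A$ with $a_na_k=a_k$ for $n>k$.

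**Sections continuous at $e$.** Let $a\in A$. By continuity of subtraction and of the norm, there are open sets $O_1\supseteq O_2\supseteq\cdots$ in $\mathcal B$, containing $a$, such that each $O_j\cap B_t$ has diameter at most $1/j$. Choose $\sigma(t)$ in the norm closure of every nonempty $O_j\cap B_t$. This is possible by completeness. Put $\sigma(t)=0$ if all these sets are empty. Then $\sigma(e)=a$.

Let $O$ be a neighbourhood of $a$. Continuity of addition at $(a,0)$ gives an open $O'\ni a$ and $\delta>0$ such that $b+c\in O$ whenever $b\in O'$, $c\in B_{\pi(b)}$ and $\|c\|<\delta$. If $1/j<\delta$, then $\sigma$ maps the open set $\pi(O'\cap O_j)$ into $O$. So $\sigma$ is continuous at $e$.

Apply this to each $a_n$ and divide by $\max(1,\|\sigma(t)\|)$. We obtain sections $\sigma_n$, continuous at $e$, with $\sigma_n(e)=a_n$ and $\|\sigma_n\|_\infty\le1$.

**The pseudometric.** For $n>k$, the quantities
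$$\|\sigma_n(h)\sigma_k(g)-\sigma_k(hg)\|,\quad \|\sigma_k(g)^*\sigma_k(g)-a_k^2\|,\quad\|\sigma_k(g)\sigma_k(g)^*-a_k^2\|\tag{3.1}$$
tend to $0$ as $g,h\to e$. Only countably many identity neighbourhoods are needed to express this. The Birkhoff–Kakutani construction therefore gives a continuous right-invariant pseudometric $d$ such that they tend to $0$ as $|g|,|h|\to0$, where $|g|=d(g,e)$. If $G$ is metrizable, we take $d$ to be a compatible metric. Write $N_r=\{g:|g|<r\}$.

For a bounded section $\xi$, not necessarily continuous, and $T\subseteq G$, set
$$\omega(\xi,T)=\limsup_{n\to\infty}\ \inf_{r>0}\ \sup_{t\in T,\,h\in N_r}\|\xi(ht)-\sigma_n(h)\xi(t)\|.$$
This is a seminorm in $\xi$, bounded by $2\|\xi\|_\infty$. For a single point $t$:

- $\omega(\xi,t)$ depends only on the restriction of $\xi$ to a $d$-ball about $t$;
- $\omega(f\xi,t)=|f(t)|\,\omega(\xi,t)$ for bounded $d$-continuous scalar functions $f$;
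- if $\omega(\xi,t)=0$, then $\xi$ is continuous at $t$, by (F1).

We claim that for each $k$,
$$\omega(\sigma_k,N_r)\to0\quad\text{as }r\to0.\tag{3.2}$$
Indeed, for $n>k+1$, the norm $\|\sigma_k(hg)-\sigma_n(h)\sigma_k(g)\|$ is at most
$$\|\sigma_k(hg)-\sigma_{k+1}(h)\sigma_k(g)\|+\|\sigma_{k+1}(h)-\sigma_n(h)a_{k+1}\|+\|a_{k+1}\sigma_k(g)-\sigma_k(g)\|.$$
Each term has the first form in (3.1). The outer terms do not involve $n$ and are small when $|g|,|h|$ are small. The middle term does not involve $g$ and tends to $0$ as $|h|\to0$ for each fixed $n$. This proves (3.2).

For $b\in B_s$, define the section $\lambda_{k,b}(t)=\sigma_k(ts^{-1})b$. Then
$$\omega(\lambda_{k,b},N_rs)\le\|b\|\,\omega(\sigma_k,N_r).\tag{3.3}$$

**Lemma 3.2.** *Let $\xi$ be a bounded section.*

(a) *If $\omega(\xi,t)<\varepsilon$ for every $t$, there is a continuous section $\xi'$ with $\|\xi-\xi'\|_\infty\le2\varepsilon$.*

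(b) *If $G$ is metrizable and non-archimedean and $\omega(\xi,G)<\varepsilon$, one can also arrange $\omega(\xi',G)=0$.*

*Proof.* (a) For each $s$ there are $k$ and $r$ such that $\|\xi(t)-\lambda_{k,\xi(s)}(t)\|<\varepsilon$ on $N_rs$. By (3.2) and (3.3), we may shrink $r$ so that $\omega(\lambda_{k,\xi(s)},t)<\varepsilon/2$ there.

Take a locally finite partition of unity $(f_i)$ on the pseudometric space $(G,d)$, subordinate to these balls. Let $\lambda_i$ be the corresponding sections, and put $\xi_1=\sum f_i\lambda_i$. Then $\|\xi_1-\xi\|_\infty\le\varepsilon$ and
$$\omega(\xi_1,t)\le\sum f_i(t)\,\omega(\lambda_i,t)<\varepsilon/2.$$
Iterate. The uniform limit $\xi'$ has $\omega(\xi',t)=0$ for every $t$.

(b) Now one pair $k,r$ works for all $s$. Shrink $r$ so that $\|\xi\|_\infty\,\omega(\sigma_k,N_r)<\varepsilon/2$, and choose an open subgroup $W\subseteq N_r$. Choose a representative $s$ of each right coset of $W$, and put $\xi_1=\lambda_{k,\xi(s)}$ on $Ws$. Then $\|\xi_1-\xi\|_\infty\le\varepsilon$ and $\omega(\xi_1,G)\le\|\xi\|_\infty\,\omega(\sigma_k,W)<\varepsilon/2$. Iterate as before. ∎

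*Proof of Theorem 3.1.* For $k,j\ge1$, choose $r$ such that $\omega(\sigma_k,N_r)<1/j$ and $\|\sigma_k(g)\sigma_k(g)^*-a_k^2\|<1/j$ on $N_r$. By Stone's theorem, the cover of $(G,d)$ by $r$-balls has an open refinement $\bigcup_m\mathcal U_m$ in which each family $\mathcal U_m$ is discrete.

For each member $U$, choose $s_U$ with $U\subseteq N_rs_U$ and a dense sequence $(b_{U,l})_l$ in the unit ball of $B_{s_U}$. For $m,l,p\ge1$, put
$$\xi(t)=\sum_{U\in\mathcal U_m}\min\{1,\,p\,d(t,G\setminus U)\}\,\lambda_{k,b_{U,l}}(t).$$
Then $\omega(\xi,t)<1/j$ everywhere, so some continuous section lies within $2/j$ of $\xi$. Let $\Gamma$ contain one such section for each $(k,j,m,l,p)$.

Given $j$ and $c\in B_t$ with $\|c\|\le1$, choose $k$ with $\|a_k^2c-c\|<1/j$. Choose $m$ and $U\in\mathcal U_m$ containing $t$, and write $t=gs_U$. Choose $l$ with $\|b_{U,l}-\sigma_k(g)^*c\|<1/j$. For large $p$ we have $\|\xi(t)-c\|<3/j$. So a member of $\Gamma$ passes within $5/j$ of $c$. ∎

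## 4. Proof of Theorem A

By Theorem 3.1 and (F3), $\mathcal D$ and $\mathcal D^{-1}$ are Banach bundles. Regard $G$ as discrete and represent $\mathcal B$ isometrically and nondegenerately on a Hilbert space $\mathcal H$ [FD, VIII.16.5]. Let $p_t$ be the projection onto $D_t\mathcal H=B_t\mathcal H$.

A **trivialization** is a family of partial isometries $u_t$ on $\mathcal H$ with
$$u_e=1,\qquad u_t^*u_t=p_{t^{-1}},\qquad u_tD_{t^{-1}}=B_t,$$
such that $b\mapsto u_{\pi(b)}^*b$ and $b\mapsto bu_{\pi(b)}^*$ are continuous maps $\mathcal B\to A$.

These identities imply $u_tu_t^*=p_t$, $u_t^*B_t=D_{t^{-1}}$ and $B_tu_t^*=D_t$. By (F2), the two maps are therefore homeomorphisms of $\mathcal B$ onto $\mathcal D^{-1}$ and $\mathcal D$.

**Lemma 4.1.** *Given a trivialization, $\theta_t(a)=u_tau_t^*$ and $w(r,s)=u_ru_su_{rs}^*$ define a continuous twisted partial action. The map $a\delta_t\mapsto au_t$ is an isomorphism of its semidirect product bundle onto $\mathcal B$.*

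*Proof.* In Exel's terminology, $u_t$ is strictly associated to $B_t$. For any such family with $u_e=1$, the algebraic assertions are proved in [E1, Proposition 6.5 and the proof of Theorem 7.3], without using the topology of $G$.

The map $a\delta_t\mapsto au_t$ is a homeomorphism by the remarks above, and $\theta$ is a composite of two homeomorphisms. It remains to treat $w$.

For $\alpha,\beta\in\Gamma$, the function
$$x(r,s)=\alpha(r)\beta(s)u_s^*u_r^*$$
is continuous. The values of these functions span a dense subspace of $B_rD_su_r^*=B_rD_sB_r^*=D_r\cap D_{rs}$. Moreover,
$$x(r,s)w(r,s)=\alpha(r)\beta(s)u_{rs}^*$$
is continuous. By (F3) and (F2), right multiplication by $w$ is a homeomorphism. Its inverse is right multiplication by $w^*$. Taking adjoints shows that left multiplication by $w$ is continuous. ∎

Now let $A$ be stable. We construct a trivialization by Exel's method, with a separable module of sections in place of $C_0(\mathcal B)$.

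Let $E$ be the closed span, in the supremum norm, of the pointwise products $\xi_1\xi_2^*\xi_3\cdots\xi_{2n}^*\xi_{2n+1}$, where $n\ge0$ and each $\xi_i$ has the form $a\gamma a'$ with $a,a'\in A$ and $\gamma\in\Gamma$. Put $C=E^*E\subseteq C_b(G,A)$. Then $E$ is total, and it is a full separable Hilbert module over the separable algebra $C$. Also $AE=E$ and $AC=C$. By (F4) and (2.2), there is a unitary $u:C\to E$.

Since $(uc)(t)^*(uc')(t)=c(t)^*c'(t)$, the formula
$$u_t\,c(t)\zeta=(uc)(t)\zeta\qquad(c\in C,\ \zeta\in\mathcal H)$$
defines a partial isometry with initial projection $p_{t^{-1}}$, and $u_tD_{t^{-1}}=B_t$.

The map $b\mapsto u_t^*b$ takes the section $uc$ to $c$. The map $b\mapsto bu_t^*$ takes the section $\xi c$, for $\xi\in E$, to $\xi(uc)^*$. Both maps are continuous by (F2).

Finally, $u_e$ is a unitary multiplier of $A$. Left multiplication by $u_e$ is a homeomorphism of $\mathcal B$, by (F2) applied to the sections $a\gamma$. Hence $(u_e^*u_t)_t$ is a trivialization, and Lemma 4.1 proves Theorem A. ∎

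## 5. Removing the twist

A **$\mathcal B$-module** is a right Hilbert $A$-module $\mathcal E$ with a continuous map $\mathcal E\times\mathcal B\to\mathcal E$ that extends the action of $A$, is bilinear on each $\mathcal E\times B_t$, and satisfies
$$(\xi\cdot b)\cdot c=\xi\cdot(bc),\qquad \langle\xi\cdot b,\eta\cdot b'\rangle=b^*\langle\xi,\eta\rangle b'\quad\text{when }\pi(b)=\pi(b').\tag{5.1}$$
Inner products are linear in the second variable. The module is *full* if its inner products span a dense subspace of $A$.

Since $\|\xi\cdot b\|\le\|\xi\|\|b\|$, it suffices to check continuity in $b$ for a dense set of vectors $\xi$. In particular, direct sums of $\mathcal B$-modules are $\mathcal B$-modules.

**Proposition 5.1.** *If $\mathcal B$ is untwisted, then the Hilbert module $A$ is a $\mathcal B$-module. Conversely, if $G$ is Lindelöf, $A$ is separable and stable, and a full $\mathcal B$-module exists, then $\mathcal B$ is untwisted.*

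*Proof.* For a partial action $\theta$, put $x\cdot(a\delta_t)=\theta_{t^{-1}}(xa)$. This is continuous and satisfies (5.1).

Conversely, let $\mathcal E$ be full. Choose countably many $\xi_n$ whose inner products span a dense subspace of $A$. The closed span of all $\xi_n\cdot b$ is a full $\mathcal B$-submodule. It is spanned by the ranges of the countably many continuous maps $t\mapsto\xi_n\cdot\gamma(t)$, $\gamma\in\Gamma$. These ranges are Lindelöf metric spaces, so the submodule is separable.

We may thus assume $\mathcal E$ separable. Then $\mathcal E^\infty\cong A^\infty\cong A$ by (F4) and (2.2), so $A$ itself is a $\mathcal B$-module.

By (5.1), there are partial isometries $v_t$ on $\mathcal H$ with initial projection $p_t$ such that
$$v_txb=x\cdot b\qquad(x\in A,\ b\in B_t).$$
Clearly $v_e=1$. We have $v_tB_t=D_{t^{-1}}$, because
$$A\cdot B_t=(A\cdot B_t)D_{t^{-1}}\subseteq D_{t^{-1}}=(A\cdot B_{t^{-1}})\cdot B_t\subseteq A\cdot B_t.$$
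Associativity gives
$$v_tv_s\,bc=v_{st}\,bc\qquad(b\in B_s,\ c\in B_t).\tag{5.2}$$
Taking $t=s^{-1}$ gives $v_{s^{-1}}v_s=p_s$, and hence $v_{s^{-1}}=v_s^*$.

The map $b\mapsto v_tb$ takes the section $x\gamma(t)$ to $x\cdot\gamma(t)$, so it is continuous by (F2). So is $b\mapsto bv_t=(v_{t^{-1}}b^*)^*$. Thus $u_t=v_t^*$ is a trivialization.

By (5.2), $w(s,t)^*bc=v_{st}^*v_tv_sbc=bc$. By (2.1), $w(s,t)$ is therefore the identity multiplier of $D_s\cap D_{st}$. ∎

*Proof of Theorem B.* Fix a right Haar measure. On compactly supported continuous sections, put
$$\langle\xi,\eta\rangle=\int\xi(t)^*\eta(t)\,dt,\qquad(\xi\cdot b)(t)=\xi(ts^{-1})b\quad(b\in B_s).\tag{5.3}$$
Right invariance gives (5.1). If $b_i\to b$, then $\xi\cdot b_i\to\xi\cdot b$ uniformly, with supports eventually in a fixed compact set. So the completion is a $\mathcal B$-module.

Let $\gamma\in\Gamma$, and let $f\in C_c(G)$ have $L^2$-norm one and support near $e$. Then $\langle f\gamma,f\gamma\rangle$ is close to $\gamma(e)^*\gamma(e)$. So the module is full, and Proposition 5.1 applies. ∎

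**Examples 5.2.** Given a continuous bicharacter $\tau$ on $G$, make $A\times G$ a Fell bundle by $(a,s)(b,t)=(\tau(s,t)ab,st)$. If it is untwisted, then $A$ is a module for it. The formula $T_t(xa)=x\cdot(a,t)$ then defines a strictly continuous family of unitaries in $M(A)$ with $T_tT_s=\tau(s,t)T_{st}$.

(a) *Stability is necessary.* Take $G=\mathbb R^2$ and $\tau((x,y),(x',y'))=e^{ixy'}$. By the Stone–von Neumann theorem, $T$ integrates to a nondegenerate homomorphism $\mathcal K\to M(A)$, where $\mathcal K=\mathcal K(\ell^2)$. So $A$ is stable. With Theorem B, this shows that a separable algebra $A$ is stable exactly when every Fell bundle over $\mathbb R^2$ with unit fibre $A$ is untwisted.

(b) *σ-compactness cannot be dropped.* Take $A=\mathcal K$, the discrete group $G=\bigoplus_{i\in I}(\mathbb Z/2)^2$ with $I$ uncountable, and $\tau=(-1)^{\sum x_iy_i'}$. Untwisting would give distinct unitaries $X_i$, and unitaries $Y_i$, on $\ell^2$ with $X_iY_j=(-1)^{\delta_{ij}}Y_jX_i$. The unitary group is second countable in the strong topology, so some $X_i$ is a strong limit of other $X_j$. This $X_i$ would commute with $Y_i$, a contradiction.

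## 6. The obstruction: proof of Theorem C(1)

Suppose that $G$ is Polish and that $U$ witnesses the failure of (∗). We construct a Fell bundle with no full module.

The idea is as follows. A full module would continuously assign to each small cocycle a positive definite kernel that is close to $1$ near the diagonal. Continuity means that the kernel essentially depends on finitely many values of the cocycle. Failure of (∗) lets us separate two translates of that finite set and change their relative phase. Repeating this forces an average of the kernel down to below $1/2$.

### Parameters

Choose a compatible right-invariant metric $d$, scaled so that $N_3\subseteq U$. Recall that $|gh|\le|g|+|h|$ and $|g^{-1}|=|g|$.

For $n\ge4$, put $\varepsilon_n=1/n$ and $q_n=(1+\cos\varepsilon_n)/2$. Choose $m_n$ with $q_n^{m_n}\le1/4$, and let $V_n=N_{\varepsilon_n/m_n}$. Choose $\eta_n>0$ such that
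$$V_n\not\subseteq FN_{3\eta_n}F\quad\text{for every finite }F\subseteq U.\tag{6.1}$$
The function $\kappa(r)=\sup_n2\varepsilon_n\min(1,m_nr/\eta_n)$ is bounded and tends to $0$ as $r\to0$.

### The bundle

Let $P$ be the set of $1$-Lipschitz functions $\rho:G\to[0,1]$. Let $Z$ be the set of antisymmetric functions $\beta:G^2\to\mathbb R$ with
$$|\beta(a,c)-\beta(b,c)|\le\kappa(d(a,b)).$$
Put $\partial\beta(a,b,c)=\beta(a,b)+\beta(b,c)+\beta(c,a)$. For $z=(\rho,\beta)\in P\times Z$, define
$$[z]=\bigl(\rho,\ (a,b,c)\mapsto\rho(a)\rho(b)\rho(c)\,\partial\beta(a,b,c)\bigr),$$
and let $Y$ be the set of all $[z]$.

Give $P$, $Z$ and $Y$ the topology of pointwise convergence. They are compact, uniformly bounded and uniformly equicontinuous. Since $G$ is separable, they are metrizable. The group acts continuously on each by right translation of all variables, for example $(g\rho)(a)=\rho(ag)$, and $[gz]=g[z]$.

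For $y=[\rho,\beta]$, write $\rho_y=\rho$ and $\Omega_y=\partial\beta$. The number $\Omega_y(a,b,c)$ is well defined and jointly continuous wherever $\rho_y(a)\rho_y(b)\rho_y(c)>0$.

Set
$$C_t=\{f\in C(Y): f(y)=0\text{ whenever }\rho_y(e)\rho_y(t)=0\},$$
and topologize $\mathcal C=\bigsqcup_t C_t$ as a subspace of $C(Y)\times G$. The functions
$$b_t(y)=\min(1,2\rho_y(e))\,\min(1,2\rho_y(t))$$
form a continuous section whose $C(Y)$-multiples are total. So $\mathcal C$ is a Banach bundle by (F3).

For $f\in C_s$ and $f'\in C_t$, define
$$(ff')(y)=f(ty)f'(y)e^{i\Omega_y(st,t,e)},\qquad f^*(y)=\overline{f(s^{-1}y)}.$$
The product is read as $0$ where $f(ty)f'(y)=0$; elsewhere the phase is defined. Associativity is the identity
$$\Omega_y(str,tr,r)+\Omega_y(str,r,e)=\Omega_y(tr,r,e)+\Omega_y(str,tr,e),$$
which holds for every $\partial\beta$. Since $\Omega_y$ is alternating, $(ff')^*=f'^*f^*$ and $f^*f=|f|^2$. Both formulas are jointly continuous in all variables, including $y$, so compactness of $Y$ gives continuity in norm. Thus $\mathcal C$ is a Fell bundle with separable commutative unit fibre.

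The same formulas with $\mathcal K$-valued functions give a bundle $\mathcal C\otimes\mathcal K$ with separable stable unit fibre. Suppose that it is untwisted. Then it has a full module by Proposition 5.1. Multiplying that module on the right by a rank-one projection in $\mathcal K$ gives a full $\mathcal C$-module $\mathcal E$. We derive a contradiction.

### Positive definite kernels

The set $K=\{y:\rho_y(e)\ge1/2\}$ is compact. After replacing $\mathcal E$ by a finite direct sum of copies, we can choose $\xi\in\mathcal E$ with $\langle\xi,\xi\rangle=1$ on $K$. Put
$$\phi(t,y)=\langle\xi,\xi\cdot b_t\rangle(y),\qquad k_z(a,c)=e^{i\beta(a,c)}\,\phi(ca^{-1},a[z])\quad\text{for }z=(\rho,\beta).$$
The map $t\mapsto\phi(t,\cdot)$ is norm continuous, and $\phi(e,\cdot)=1$ on $K$. Directly from the definition,
$$k_{gz}(a,c)=k_z(ag,cg).\tag{6.2}$$

**Lemma 6.1.** *The kernel $k_z$ is positive definite on $\{\rho\ge1/2\}$.*

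*Proof.* By (6.2) we may assume that this set contains $e$. Put $y=[z]$, and let $a,c$ lie in the set. By (5.1),
$$\phi(ca^{-1},ay)=\langle\xi\cdot b_a,\ \xi\cdot(b_{ca^{-1}}b_a)\rangle(y).$$
The element $f=b_{ca^{-1}}b_a-e^{i\Omega_y(c,a,e)}b_c$ of $C_c$ vanishes at $y$, so $\langle\xi\cdot f,\xi\cdot f\rangle(y)=0$. By Cauchy–Schwarz,
$$\phi(ca^{-1},ay)=e^{i\Omega_y(c,a,e)}\langle\xi\cdot b_a,\xi\cdot b_c\rangle(y).$$
Expanding $\Omega_y=\partial\beta$ gives
$$k_z(a,c)=\langle e^{i\beta(e,a)}\xi\cdot b_a,\ e^{i\beta(e,c)}\xi\cdot b_c\rangle(y).\qquad∎$$

Fix $n\ge4$ so large that
$$|\phi(t,y)-1|<1/4\qquad(|t|\le2/n,\ y\in K),\tag{6.3}$$
and drop the subscript from $\varepsilon,q,m,V,\eta$. For a finitely supported probability measure $\mu$ on $G$, write
$$Q(\rho,\beta,\mu)=\sum_{a,c}\mu(a)\mu(c)\,k_{(\rho,\beta)}(a,c).$$

By (6.1), there is an ultrafilter $\mathfrak p$ on $V$ containing $V\setminus FN_{3\eta}F$ for every finite $F\subseteq U$. Define elements of $P$ by
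$$\rho_m(a)=(1-|a|)_+,\qquad\rho_j=\lim_{g\to\mathfrak p}g\rho_{j+1}\quad(0\le j<m).$$
Each $\rho_j(a)$ is a limit of numbers $(1-|ag|)_+$ with $|g|\le\varepsilon$. Hence
$$\rho_j(a)\ge\tfrac12\ \text{ if }|a|\le\varepsilon,\qquad\rho_j(a)=0\ \text{ if }|a|\ge2.\tag{6.4}$$

### The induction

**Lemma 6.2.** *For $0\le j\le m$, there are an antisymmetric function $\beta_j$ and a finitely supported probability measure $\mu_j$ such that:*

1. *$|\beta_j|\le\varepsilon$, and $\beta_j$ is $(2j\varepsilon/\eta)$-Lipschitz in each variable, so that $\beta_j\in Z$;*
2. *$\mu_j$ is supported in $\{|a|\le j\varepsilon/m\}$;*
3. *$|Q(\rho_j,\beta_j,\mu_j)|<2q^j$.*

*Proof.* Take $\beta_0=0$ and let $\mu_0$ be the point mass at $e$. Then $Q=1$. Now suppose the assertion holds for some $j<m$.

*Step 1: a finite set controls $Q$.* Suppose that $\rho\to\rho_j$ in $P$, and that $\beta\in Z$ converges to $\beta_j$ pointwise on $\{\rho_j>0\}^2$. Since $Z$ is uniformly bounded, $[\rho,\beta]\to[\rho_j,\beta_j]$. As $\mu_j$ is supported in $\{\rho_j>0\}$, it follows that $Q(\rho,\beta,\mu_j)\to Q(\rho_j,\beta_j,\mu_j)$.

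Consequently there are a neighbourhood $O$ of $\rho_j$ and a finite set $F$, with $\operatorname{supp}\mu_j\subseteq F\subseteq\{\rho_j>0\}$, such that
$$|Q(\rho,\beta,\mu_j)|<2q^j\quad\text{whenever }\rho\in O,\ \beta\in Z,\text{ and }\beta=\beta_j\text{ on }F^2.\tag{6.5}$$

*Step 2: two separated copies.* The set $\{g\in V:g\rho_{j+1}\in O\}$ belongs to $\mathfrak p$. Choose $g_1$ in it. By (6.4), $F^{-1}\cup Fg_1\subseteq N_3\subseteq U$. We can therefore choose $g_2$ in the same set with $g_2\notin F^{-1}N_{3\eta}Fg_1$. The sets $F_i=Fg_i$ then satisfy $d(F_1,F_2)\ge3\eta$.

Define
$$\psi_i(a)=(1-d(a,F_i)/\eta)_+,\qquad\chi(a)=\min\{1,(2-d(a,F_2)/\eta)_+\},$$
$$\beta'(a,c)=\sum_{i=1}^2\psi_i(a)\psi_i(c)\,\beta_j(ag_i^{-1},cg_i^{-1}),$$
$$\beta^\pm(a,c)=\beta'(a,c)\pm\varepsilon(\chi(c)-\chi(a)).$$
The sets $\{\psi_1>0\}$ and $\{\psi_2>0\}$ are disjoint, with $\chi=0$ on the first and $\chi=1$ on the second. So $\chi(a)=\chi(c)$ whenever $\beta'(a,c)\ne0$. It follows that $|\beta'|\le\varepsilon$ and $|\beta^\pm|\le\varepsilon$.

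For fixed $c$, at most one summand of $\beta'$ is nonzero. Thus $\beta'$ is $((2j+1)\varepsilon/\eta)$-Lipschitz in each variable, and $\beta^\pm$ is $((2j+2)\varepsilon/\eta)$-Lipschitz. All three functions lie in $Z$.

Let $\mu_{j+1}$ be the average of the right translates of $\mu_j$ by $g_1$ and $g_2$. It satisfies condition 2.

*Step 3: choosing the sign.* By Lemma 6.1 and (6.4), there are Hilbert space vectors $v_a$, for $|a|\le\varepsilon$, with $k_{(\rho_{j+1},\beta')}(a,c)=\langle v_a,v_c\rangle$. Put $x_i=\sum_a\mu_j(a)v_{ag_i}$.

Since $g_i\beta'=\beta_j$ on $F^2$, (6.2) and (6.5) give
$$\|x_i\|^2=Q(g_i\rho_{j+1},g_i\beta',\mu_j)<2q^j.$$
Also $\partial\beta^\pm=\partial\beta'$, so $[\rho_{j+1},\beta^\pm]=[\rho_{j+1},\beta']$. Replacing $\beta'$ by $\beta^\pm$ therefore multiplies the kernel by $e^{\pm i\varepsilon(\chi(c)-\chi(a))}$. Hence
$$Q(\rho_{j+1},\beta^\pm,\mu_{j+1})=\tfrac14\|x_1+e^{\pm i\varepsilon}x_2\|^2.$$
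The average over the two signs is
$$\tfrac14\bigl(\|x_1\|^2+\|x_2\|^2+2\cos\varepsilon\,\operatorname{Re}\langle x_1,x_2\rangle\bigr)<2q^{j+1}.$$
So one of $\beta^\pm$ serves as $\beta_{j+1}$. ∎

Lemma 6.2 gives $|Q(\rho_m,\beta_m,\mu_m)|<1/2$. On the other hand, for $a,c$ in the support of $\mu_m$, (6.3) and (6.4) give
$$|k_{(\rho_m,\beta_m)}(a,c)-1|<\tfrac14+\varepsilon\le\tfrac12.$$
Thus $|Q(\rho_m,\beta_m,\mu_m)|>1/2$. This contradiction proves Theorem C(1). ∎

**Remark 6.3.** If (∗) fails with $U=G$, the same proof works with $P=\{1\}$ and every $\rho_j=1$. The counterexample is then saturated: it comes from a global action on $C(Y)$ twisted by a norm continuous cocycle. So the Packer–Raeburn trick itself fails for these groups. They are the *strongly non-locally compact* groups of [Ma], and they include the unitary group of $\ell^2$ and the isometry group of the Urysohn space.

## 7. Proof of Theorem C(2) and C(3)

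### Complete metrics

By Theorems B and C(1), part (2) follows once we show that (∗) implies local compactness. Compare [R] for related covering arguments.

By inversion, $G$ has a compatible complete right-invariant metric $d$. Choose $V_n\subseteq N_{2^{-n}}$ as in (∗) for $U=N_{2^{-n}}$. Let $\mathfrak p$ be an ultrafilter on $V_1$. We construct $P_n\in\mathfrak p$ and $f_n,g_n\in G$ with $f_nP_ng_n\subseteq V_n$, starting from $P_1=V_1$ and $f_1=g_1=e$.

We have $V_n\subseteq FV_{n+1}F$ for a finite $F\subseteq N_{2^{-n}}$. So there are $a,b\in F$ and $P_{n+1}\in\mathfrak p$ with $f_nP_{n+1}g_n\subseteq aV_{n+1}b$. Put $f_{n+1}=a^{-1}f_n$ and $g_{n+1}=g_nb^{-1}$.

Then $d(f_{n+1},f_n)<2^{-n}$, so $f_n$ converges to some $f\in G$. Moreover,
$$\operatorname{diam}(fP_n)\le\operatorname{diam}V_n+2d(f,f_n)\to0.$$
Thus $f\mathfrak p$ converges, and so does $\mathfrak p$. Hence $V_1$ has compact closure. ∎

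### Non-archimedean groups

Let $G$ be a non-archimedean Polish group satisfying (∗). Let $d$ be a compatible right-invariant metric, and let $X$ be the completion of $(G,d)$. Right translation extends to an isometric action of $G$ on $X$. We find a substitute for Haar measure on $X$.

**Lemma 7.1.** *For each $r>0$, there are an open subgroup $H$ and an $H$-invariant probability measure $\mu$ on $X$ whose support is compact and lies within distance $r$ of $e$.*

*Proof.* Choose a decreasing base of open subgroups $U_n\subseteq N_r$. Choose open subgroups $V_n\subseteq U_n$ as in (∗) for $U_n$.

Since $V_n\subseteq FV_{n+1}F$ for a finite $F\subseteq U_n$, the group $V_n$ is covered by finitely many cosets of the subgroups $V_n\cap h^{-1}V_{n+1}h$, $h\in F$. By B. H. Neumann's lemma [N], some subgroup occurring in a finite cover by cosets has finite index. So there is $h_n\in U_n$ with
$$[V_n:V_n\cap h_n^{-1}V_{n+1}h_n]<\infty.$$

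Put $H=V_1$, $f_1=e$ and $f_{n+1}=h_nf_n$. By induction, $H\cap f_n^{-1}V_nf_n$ has finite index in $H$. Hence $f_nH$ is covered by finitely many right translates of $V_n$.

For $k\ge n$ we have $f_kf_n^{-1}\in U_n$. So $f_n$ converges to some $x\in X$, and $d(xg,f_ng)\le\operatorname{diam}U_n$ for every $g$. It follows that $xH$ is totally bounded and lies in the closure of $U_1$ in $X$. The isometry group of the compact space $\overline{xH}$ is compact, so it preserves a probability measure. ∎

Let $\mathcal B$ be a Fell bundle over $G$ with separable stable unit fibre, and use the notation of Section 3. Let $\Gamma_u$ be the space of bounded sections $\xi$ with $\omega(\xi,G)=0$. These sections are continuous, and $\Gamma_u$ is invariant under the operation $\xi\mapsto\xi\cdot b$ in (5.3).

Let $\xi,\eta\in\Gamma_u$. For $n$ large and then $|h|$ small, the following approximations hold uniformly in $t$:
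$$\xi(ht)^*\eta(ht)\approx\xi(t)^*\sigma_n(h)^*\sigma_n(h)\eta(t)\approx\xi(t)^*a_n^2\eta(t)\approx\xi(t)^*\eta(t).$$
The first uses the definition of $\omega$, the second uses (3.1), and the third is the first with $h=e$. Thus $\xi^*\eta:G\to A$ is uniformly continuous and extends to $X$. The same choices work for all $\xi\cdot b$ and $\eta\cdot b'$ with $b,b'$ in a bounded set. So the functions $(\xi\cdot b)^*(\eta\cdot b')$, for such $b,b'$, are uniformly equicontinuous.

Take $H$ and $\mu$ from Lemma 7.1. For a coset $c=Hg$, let $\mu_c$ be the right translate of $\mu$ by $g$. On the algebraic direct sum $\bigoplus_{c\in H\backslash G}\Gamma_u$, define
$$\langle\xi,\eta\rangle=\sum_c\int_X\xi_c^*\eta_c\,d\mu_c,\qquad(\xi\cdot b)_{cs}=\xi_c\cdot b\quad(b\in B_s).$$
A change of variables gives (5.1).

Suppose $b_i\to b$. For each coset $c$, eventually $c\pi(b_i)=c\pi(b)$. Put $\zeta_i=\xi_c\cdot b_i-\xi_c\cdot b$. Then $\zeta_i^*\zeta_i\to0$ pointwise on $G$. By equicontinuity, the convergence is uniform on compact subsets of $X$. Hence $\xi\cdot b_i\to\xi\cdot b$, and the separated completion is a $\mathcal B$-module.

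It remains to obtain fullness. For an open subgroup $W$, we have $\omega(1_W\sigma_k,G)\le\omega(\sigma_k,W)$. So (3.2) and Lemma 3.2(b) give $\xi_k\in\Gamma_u$ with $\|\xi_k(e)-a_k\|\le1/k$.

Apply Lemma 7.1 with $r$ so small that $\xi_k^*\xi_k$ varies by at most $1/k$ on the closed $r$-ball about $e$. In the resulting module $\mathcal E_k$, place $\xi_k$ at the coset $H$. Then $\|\langle\xi_k,\xi_k\rangle-a_k^2\|\to0$. Since $(a_k^2)$ is an approximate unit, $\bigoplus_k\mathcal E_k$ is full. By Proposition 5.1, $\mathcal B$ is untwisted. Together with C(1), this proves the equivalence in C(3).

### An example that is not locally compact

Let $G$ be the group of increasing homeomorphisms of $[0,\infty)$ that, on each bounded interval, consist of finitely many affine pieces with rational coefficients. Let $V_n$ be the subgroup fixing $[0,n]$ pointwise.

The conjugate $gV_ng^{-1}$ is the pointwise stabilizer of $[0,g(n)]$. So the $V_n$ form a base at $e$ for a Hausdorff group topology. Each $V_n$ has countable index, so $G$ is separable and metrizable. If $(g_k)$ is Cauchy for the two-sided uniformity, then $g_k$ and $g_k^{-1}$ are eventually constant on each bounded interval, and their limits are mutually inverse elements of $G$. Thus $G$ is Polish. It is not locally compact, because every index $[V_n:V_{n+1}]$ is infinite.

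Given $n$ and $m$, choose $f\in V_n$ with $f(n+1)\ge m$. Then $V_{n+1}\subseteq f^{-1}V_mf$. So $G$ satisfies (∗), which completes the proof of Theorem C. ∎
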